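\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tl}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lin}{Lin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
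\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Monodromy at infinity of $A$-hypergeometric functions on reductive groups and regular compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takeuchi computed the eigenvalues of the monodromy at infinity of $A$-hypergeometric functions along lines parallel to a coordinate axis. We extend his formula from tori to all connected reductive groups, for the axes of extremal weights and with confluence allowed. Besides the factors attached to facets, it contains new factors attached to the positive roots. In the non-confluent case, for a regular weight and a very general parameter, we also determine the Jordan normal form.
\end{abstract}

\section{Introduction}

The systems of Gelfand-Kapranov-Zelevinsky \cite{GKZ} are attached to a finite set $A$ of characters of a torus. For non-resonant parameters, Takeuchi \cite{T} expressed the characteristic polynomials of their monodromies at infinity by the facets of the convex hull of $A$. Ando-Esterov-Takeuchi \cite{AET} extended this to the confluent systems of Adolphson \cite{Ad}. Fern\'andez-Fern\'andez \cite{FF} found a combinatorial approach and treated the coordinate hyperplanes.

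Kapranov \cite{Ka} generalized these systems by taking for $A$ a set of irreducible representations of a reductive group. Fu-Li \cite{FL} bounded the rank of the corresponding Gauss-Manin systems, and Kiritchenko \cite{Ki} computed the Euler characteristics of the hypersurfaces involved. We know of no formula for the monodromy at infinity when the group is not commutative. Our aim is to prove one, which contains the main theorems of \cite{T} and \cite{AET}.

We begin with the system. Let $G$ be a connected complex reductive group of rank $n\geq1$. Fix a maximal torus $T$ with character lattice $M$ and opposite Borel subgroups $B=TU$, $B^-=TU^-$. Let $R^+$ be the set of positive roots and $W$ the Weyl group. Let $A=\{a(1),\dots,a(m)\}\subset M$ be a set of dominant weights and $(\rho_j,V_j)$ the irreducible representation of highest weight $a(j)$. Assume that $\rho=\bigoplus\rho_j$ is faithful. Put
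\begin{equation}
X=\bigoplus_{j=1}^m\End(V_j),\qquad f_z(g)=\sum_{j=1}^m{\rm tr}(z_j\rho_j(g))\quad(z\in X,\ g\in G).
\end{equation}
By the trace form we regard $\rho$ as a map $G\to X^*$, and we let $Y$ be the closure of its image. A parameter is an element $\gamma\in M_\CC^W$, that is, a character of ${\rm Lie}\,G$. Let $\M_{A,\gamma}$ be the $\D_X$-module of the system
\begin{gather}
\frac{d}{d\e}\Big|_{0}\Phi(\rho(e^{\e\eta})z)=\frac{d}{d\e}\Big|_{0}\Phi(z\rho(e^{\e\eta}))=\gamma(\eta)\Phi(z)\qquad(\eta\in{\rm Lie}\,G),\\
p(\partial_z)\Phi(z)=0\qquad(p\in\CC[X^*],\ p|_Y=0).
\end{gather}
It is holonomic because $Y$ has finitely many $G\times G$-orbits (\cite{Ka}, \cite{Ho}). We call it non-confluent if some linear function equals $1$ on $WA$. Set
\[
P=\conv(\{0\}\cup WA),\quad K=\RR_{\geq0}P,\quad \nu(x)=\min\{y\geq0\mid x\in yP\}\ \ (x\in K).
\]
We call $\gamma$ non-resonant if $\la u,\gamma\ra\notin\ZZ$ for the primitive conormal vector $u$ of each facet of $K$. For semisimple $G$ this condition is empty.

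Fix $j_0$, put $\lambda=a(j_0)$, and choose a basis of weight vectors of $V_{j_0}$. Let $E\in\End(V_{j_0})$ be a matrix unit whose row and column have weights in $W\lambda$. If the representations are minuscule (for example characters, exterior powers for $GL_k$, or spin representations), every coordinate axis of $X$ is obtained in this way. For generic $c\in X$ consider the line $L=\{c+sE\mid s\in\CC\}$. The $j_0$-th monodromy at infinity is the continuation of solutions along a large anticlockwise circle in $L$.

The volumes in Takeuchi's formula will be replaced by weighted volumes. Define polynomials $\theta_v$ ($v\in W$) on $M_\RR$ by $\theta_{w_0}=1$ for the longest element $w_0$ and
\begin{equation}\label{rec}
\theta_{vs_\alpha}(x)=\theta_v(s_\alpha x)-\int_0^{\la x,\alpha^\vee\ra}\theta_v(x-y\alpha)\,dy
\end{equation}
for simple roots $\alpha$ with $vs_\alpha<v$. This is consistent by Lemma \ref{theta}. Put $\Theta(vx)=\theta_v(x)$ for dominant $x$. By \eqref{rec} the pieces agree on the walls, so $\Theta$ is a continuous function on $M_\RR$. For a rational cone $C\subset K$, not necessarily convex, set
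\begin{equation}
I_w(C)=\int_C\Theta(x)\,\Theta(wx)\,e^{-\nu(x)}\,dx,\qquad N_A=\sum_{w\in W}I_w(K).
\end{equation}
Here $dx$ gives covolume one to the lattice in the span of $C$. For a torus, $\Theta=1$ and $I_1(C)$ is the normalized volume of $C\cap P$.

Consider the cones $\RR_{\geq0}Q$ over the facets $Q$ of $P$ with $\lambda\in Q$ and $0\notin Q$. Let $K_\lambda$ be their union, which is $K$ in the non-confluent case. Let $F_1,\dots,F_k$ be those facets of these cones which do not contain $\lambda$, and $u^1,\dots,u^k$ their primitive inner conormal vectors. Writing $W_\lambda$ for the stabilizer of $\lambda$, we set
\begin{align}
d_r&=\la u^r,\lambda\ra,&\mu_r&=\sum_{w\in W_\lambda}I_w(F_r)&&(1\leq r\leq k),\\
d_\beta&=\la\lambda,\beta^\vee\ra,&\mu_\beta&=-\sum_{w\in W_\lambda s_\beta}I_w(K_\lambda\cup s_\beta K_\lambda)&&(\beta\in R^+),
\end{align}
and $\mu_0=N_A-\sum d_r\mu_r-\sum d_\beta\mu_\beta$. The exponents below are integers, but may be negative.

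\begin{theorem}\label{TH1}
If $\gamma$ is non-resonant, the characteristic polynomial of the $j_0$-th monodromy at infinity of $\M_{A,\gamma}$ is
\begin{equation}
\Lambda(t)=(t-1)^{\mu_0}\prod_{r=1}^k\Bigl(t^{d_r}-e^{2\pi i\la u^r,\gamma\ra}\Bigr)^{\mu_r}\prod_{\beta\in R^+,\ d_\beta>0}\bigl(t^{d_\beta}-1\bigr)^{\mu_\beta}.
\end{equation}
For arbitrary $\gamma$, $\Lambda(t)$ is the characteristic polynomial for the Gauss-Manin system of the integrals $\int e^{f_z(g)}g^{-\gamma}dg$, and it divides that for $\M_{A,\gamma}$. Hence the formula holds for $\M_{A,\gamma}$ if and only if its rank is $N_A$.
\end{theorem}

For $G=T$ the last product is empty, and we recover \cite[Theorem 1.1]{T} and \cite[Theorem 1.4]{AET}.

Next we describe the Jordan blocks. To $\xi=e^{2\pi ia}\in\CC^*$ we attach a polynomial $J_\xi(q)$. If $a\in\QQ$, let $W_\xi$ be the Weyl group of the root system $\{\beta\mid\xi^{\la\lambda,\beta^\vee\ra}=1\}$. Let $\ell$, $w_\xi$ and $\mathsf P_{v,w}$ be its own length function, longest element and Kazhdan-Lusztig polynomials, and put
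\begin{equation}\label{J1}
J_\xi(q)=\sum_{v,w\in W_\xi}(-1)^{\ell(v)}I_w(K)\,\mathsf P_{w_\xi w,w_\xi v}(1)\;q^{\ell(v)}\mathsf P_{1,v}(q^{-2}).
\end{equation}
If $a\notin\QQ$, let $\F_\xi$ be the set of faces $F$ of $K$ with $\gamma-a\lambda\in M+\Lin_\CC F$, and put
\begin{equation}\label{J2}
J_\xi(q)=\sum_{F'\subset F\text{ in }\F_\xi}(-1)^{\dim F/F'}I_1(F')\,\mathsf g_{(F/F')^\vee}(1)\;q^{\dim K/F}\mathsf g_{K/F}(q^{-2}).
\end{equation}
Here $\mathsf g_C$ is Stanley's $g$-polynomial of a cross-section of the pointed cone $C$, and $\mathsf g_{\{0\}}=1$.

\begin{theorem}\label{TH2}
Assume that the system is non-confluent, that $W_\lambda=\{1\}$, and that $\la u,\gamma\ra\notin\QQ$ for the primitive conormal vector $u$ of each facet of $K$. Then the number of Jordan blocks of size $p\geq1$ and eigenvalue $\xi$ in the $j_0$-th monodromy at infinity is the coefficient of $q^p$ in $J_\xi(q)$ if $\xi\neq1$, and that of $q^{p+1}$ if $\xi=1$.
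\end{theorem}

We do not determine the Jordan form outside these hypotheses, nor the extra eigenvalues at parameters where the rank exceeds $N_A$. We also leave aside the axes of non-extremal weights, for which $f_E$ can be, for instance, the permanent.

As in \cite{T}, we integrate local monodromy zeta functions over a compactification. The new difficulty is that $f_E$ is no longer a monomial. It vanishes inside the group, along Schubert divisors, and is in general degenerate for its Newton polytope. We compute its zeta functions by passing to torus fixed points, which reduces the problem to tori and to $SL_2$.

\section{Preliminaries}

Let $h$ be a function on a variety $\V$ and $\F$ a constructible complex. For $x\in h^{-1}(0)$ put $\zeta_{h,x}(\F)=\prod_j\det(1-t\Phi_j)^{(-1)^j}$, where $\Phi_j$ is the monodromy of $H^j(\psi_h\F)_x$. This is multiplicative in distinguished triangles and depends only on $\F|_{\{h\neq0\}}$. We write $\LL_!$ for the extension by zero of a local system $\LL$, and $\int$ also for the Euler integral with values in $\CC(t)^*$.

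\begin{proposition}[see {\cite[Section 2]{T}}]\label{zeta}
{\rm(i)} If $\pi$ is proper, then $\zeta_{h,x}(R\pi_*\F)=\int_{\pi^{-1}(x)}\zeta_{h\circ\pi}(\F)$.

{\rm(ii)} Let $\LL$ be a local system on $\{y_1\cdots y_p\neq0\}\subset\CC^l$ and $h=y_1^{m_1}\cdots y_p^{m_p}\not\equiv1$, with $m_i\geq0$. Then $\zeta_{h,0}(\LL_!)=1$ if $p\geq2$. If $p=1$, it is $\det(1-t^{m_1}\mathsf A)$, where $\mathsf A$ is the monodromy of $\LL$.
\end{proposition}

By resolution of singularities, $\zeta_h$ is therefore unchanged when $h$ is multiplied by a unit. So it is defined for sections of line bundles.

\begin{lemma}\label{loc}
Let a torus $T'$ act on $\V$, preserving $h$, a point $x\in h^{-1}(0)$ and a smooth locally closed subvariety $O$. For any local system $\LL$ on $O$ we have $\zeta_{h,x}(\LL_!)=\zeta_{h,x}((\LL|_{O^{T'}})_!)$.
\end{lemma}
\begin{proof}
By multiplicativity we may assume that $O^{T'}=\emptyset$ and $h\neq0$ on $O$. Take an equivariant resolution $\pi\colon\V'\to\ol O$ in which $O$ is the complement of a simple normal crossing divisor. The function $\zeta_{h\circ\pi}(\LL_!)$ is $T'$-invariant, so only the fixed points contribute to its integral over $\pi^{-1}(x)$.

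Suppose that such a point lies on just one boundary component. The invariant function $h\circ\pi$ vanishes on that component, so $T'$ acts trivially on the normal line. Then the fixed locus meets $O$, which is impossible. Thus every fixed point contributes $1$ by Proposition \ref{zeta}(ii).
\end{proof}

For an algebraic family $Z_s\subset O$ ($s\in\CC$), let $\zeta_\infty(Z_s;\LL)$ be the zeta function of $H_c^*(Z_s;\LL)$ along a large \emph{clockwise} circle. We write $\doteq$ for equality up to a power of $1-t$. The next lemma is of the type considered in \cite{GS}.

\begin{lemma}\label{pencil}
Let $\V$ be projective, $\LL$ a local system on a smooth locally closed $O\subset\V$, and $\varphi$ a section of a line bundle $\HH$. If $f$ is generic in a space of sections generating $\HH$, then
\begin{equation}
\zeta_\infty(O\cap\{f+s\varphi=0\};\LL)\doteq\int_{\{\varphi=0,\ f\neq0\}}\zeta_\varphi(\LL_!).
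\end{equation}
\end{lemma}
\begin{proof}
The part of the family inside $\{\varphi=0\}$ is constant, so we may assume that $\varphi\neq0$ on $O$. After a resolution, $\V$ is smooth, $\V\setminus O$ has normal crossings, and $\{f=0\}$ is transversal to all strata. Apply Proposition \ref{zeta}(i) to the function $\e=1/s$ on $\{\e f+\varphi=0\}\subset\V\times\CC$.

Where $f\neq0$, this hypersurface is the graph of $-\varphi/f$, and we obtain the right side. At a point with $f=\varphi=0$, it has the equation $\e x+y_1^{m_1}\cdots y_p^{m_p}=0$ in local coordinates, with $O=\{y_1\cdots y_p\neq0\}$. The $\CC^*$-action with weights $1$ on $y_1$ and $m_1$ on $x$ preserves $\e$ and has no fixed point over $O$. Such points contribute $1$ by Lemma \ref{loc}.
\end{proof}

Let $c_*$ be MacPherson's transformation from constructible functions to homology, and put $c(O)=c_*(1_O)$. It commutes with proper direct images. If $O$ is the complement of a simple normal crossing divisor $D$ in a smooth projective $\V$, then $c(O)=c(T_\V(-\log D))\cap[\V]$ (see \cite{Al}). For any smooth locally closed $O$ in a projective variety, resolution and adjunction then give
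\begin{gather}
c_1(\HH)\cap c(O)=c_*\bigl(\deg\zeta_\varphi((\CC_O)_!)\bigr),\label{spec}\\
\chi(O\setminus Z)=\int\frac{c(O)}{1+c_1(\HH)}=\int_0^\infty e^{-y}\Bigl(\int e^{-yc_1(\HH)}\cap c(O)\Bigr)dy.\label{euler}
\end{gather}
In \eqref{spec}, which is Verdier's specialization formula, $\varphi$ is a section of $\HH$ without zeros on $O$. In \eqref{euler}, $Z$ is the zero set of a generic section in a space generating $\HH$.

We identify $x\in M_\RR$ with its class in $H^2(G/B;\RR)$, so that dominant weights are nef. The following is a form of the recursion of Aluffi-Mihalcea \cite{AM}.

\begin{lemma}\label{theta}
Put $C_v=B^-vB/B$. The polynomials $\theta_v(x)=\int e^{-x}\cap c(C_v)$ satisfy $\theta_{w_0}=1$ and \eqref{rec}.
\end{lemma}
\begin{proof}
The cell $C_{w_0}$ is a point. Let $\pi$ be the $\PP^1$-fibration of $G/B$ attached to $\alpha$. It is injective on $C_v$, and $\pi^{-1}\pi(C_v)=C_v\sqcup C_{vs_\alpha}$. Hence $c(C_v)+c(C_{vs_\alpha})=(1+\alpha)\cap\pi^*\pi_*c(C_v)$. The operator $\pi^*\pi_*=(1-s_\alpha)/\alpha$ is self-adjoint and sends $(1+\alpha)e^{-x}$ to $e^{-x}+e^{-s_\alpha x}-\int_0^{\la x,\alpha^\vee\ra}e^{-(x-y\alpha)}dy$.
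\end{proof}

Finally we recall regular compactifications (\cite[Sections 1 and 2]{Br}, \cite[Section 6.2]{BK}). Let $\Sigma$ be a smooth projective $W$-stable fan in $M_\RR^*$ which refines the Weyl chambers. It can be chosen to refine any given rational subdivision. It defines a smooth projective $G\times G$-variety $\ol G\supset G$, in which the closure of $T$ is the toric variety of $\Sigma$. Let $x_\sigma$ be the base point of the toric orbit of $\sigma\in\Sigma$.
\begin{itemize}
\item[(a)] The boundary has simple normal crossings. Its strata are the orbits $G_\sigma=Gx_\sigma G$, indexed by $\Sigma/W$. For a ray $\tau$ with primitive vector $u_\tau$, put $D_\tau=\ol{G_\tau}$.
\item[(b)] Let $\kappa$ be an antidominant maximal cone and $\CC^n(\kappa)$ its toric chart. The map $(u^-,y,u)\mapsto u^-yu$ is an open embedding of $U^-\times\CC^n(\kappa)\times U$. For $\sigma\prec\kappa$, the orbit $G_\sigma$ meets this chart in $U^-\times Tx_\sigma\times U$. Moreover $G_\kappa\simeq G/B\times B^-\backslash G$.
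\item[(c)] The sets $O_{w,\sigma}=B^-wx_\sigma B$ ($w\in W$, $\sigma\in\Sigma$) are distinct, and they are all the $B^-\times B$-orbits. They contain no $T\times T$-fixed point unless $\sigma$ is maximal.
\end{itemize}
Given $wx_\sigma$, choose $v\in W$ and $\kappa$ as in (b) with $v^{-1}\sigma\prec\kappa$. We call $(u^-,y,u)\mapsto wv\,u^-yu\,v^{-1}$ \emph{the chart at} $wx_\sigma$. Conjugation of $u^-,u$ by $T$, and translation of $y$ by $T$ combined with conjugation of $u^-$, are induced by subtori of $T\times T$.

Let $H=\sum b_\tau D_\tau$ be a boundary $\QQ$-divisor, where $b$ is a $W$-invariant function on the rays and the sum is over their $W$-orbits. For a maximal cone $\kappa$ define $p_\kappa\in M_\QQ$ by $\la u_\tau,p_\kappa\ra=-b_\tau$ ($\tau\subset\kappa$). Let $\lk\sigma$ be the set of rays $\tau\not\subset\sigma$ with $\sigma+\tau\in\Sigma$, and put
\[
P_\sigma=\{x\mid\la u_\tau,x\ra=-b_\tau\ (\tau\subset\sigma),\ \ \la u_\tau,x\ra\geq-b_\tau\ (\tau\in\lk\sigma)\}.
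\]

Suppose that $\Sigma$ refines the normal fan of the weight polytope $P'$ of a representation, and that $b_\tau=-\min_{P'}u_\tau$. We then call $H$ \emph{the divisor of} $P'$, and $P_\sigma$ is the face of $P'$ on which $\sigma$ is minimal. In the chart (b), the representation matrix divided by $y^{p_\kappa}$ is regular and nowhere zero. So the matrix coefficients generate $\sho(H)$, and the resulting morphism sends $x_\kappa$ to the projector on the weight space of $p_\kappa$. Identify $B^-\backslash G$ with $G/B$ by the transposition, which fixes $T$ and exchanges $U$ and $U^-$. We obtain
\begin{equation}\label{closed}
H|_{G_\kappa}=p_\kappa\otimes1+1\otimes p_\kappa\qquad(\kappa\text{ antidominant}).
\end{equation}
By linearity \eqref{closed} holds for every boundary $\QQ$-divisor.

\section{Euler characteristics and zeta functions on Borel orbits}

We first need a substitute for the Bernstein-Khovanskii-Kushnirenko theorem. Kiritchenko \cite{Ki} gave one for $G$ itself, but we need it for each $O_{w,\sigma}$.

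For a maximal cone $\kappa$ with $v^{-1}\kappa$ antidominant, let $C(\kappa)\subset M_\RR$ be the $v$-translate of the closed dominant chamber. Call $H$ \emph{$\sigma$-admissible} if $p_\kappa\in P_\sigma\cap C(\kappa)$ for all maximal $\kappa\supset\sigma$. Then $P_\sigma$ is the convex hull of these points, and $H$ is admissible for all cones containing $\sigma$. The divisor of a weight polytope is admissible for every cone.

\begin{proposition}\label{bkk}
If $H$ is $\sigma$-admissible and $p=n-\dim\sigma$, then
\begin{equation}\label{vol}
\int e^{-H}\cap c(O_{w,\sigma})=(-1)^p\int_{P_\sigma}\Theta(x)\Theta(wx)\,dx,
\end{equation}
where $dx$ is the $p$-dimensional measure given by $M\cap\sigma^\perp$. In particular, let $H$ be the divisor of a weight polytope and $Z\subset\ol G$ the zero set of the section of $\sho(H)$ given by a generic linear combination of matrix coefficients. Then
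\begin{equation}\label{chi}
\chi(O_{w,\sigma}\setminus Z)=(-1)^p\int_0^\infty e^{-y}\int_{yP_\sigma}\Theta(x)\Theta(wx)\,dx\,dy.
\end{equation}
This vanishes if $\dim P_\sigma<p$.
\end{proposition}
\begin{proof}
Formula \eqref{chi} follows from \eqref{vol} and \eqref{euler}. We prove \eqref{vol} by induction on $p$. If $p=0$ and $v^{-1}\sigma$ is antidominant, then $O_{w,\sigma}=C_{wv}\times C_v$, and we apply \eqref{closed} and Lemma \ref{theta}.

Let $p>0$ and $\tau_0\in\lk\sigma$. The cone $\sigma+\tau_0$ lies in one chamber, so $\tau_0$ is not conjugate to a ray of $\sigma$. We claim that
\begin{equation}\label{chev}
D_{\tau_0}\cap c(O_{w,\sigma})=\sum_{\tau\in W\tau_0\cap\lk\sigma}c(O_{w,\sigma+\tau}).
\end{equation}
The function in \eqref{spec} is $B^-\times B$-invariant. So it suffices to evaluate it at the points $x=w'x_{\sigma'+\tau}$ with $\tau\in W\tau_0\cap\lk\sigma'$. In the chart at $x$, the divisor is defined by one toric coordinate. Conjugation by $T$ and the subtorus spanned by $\sigma'$ fix $x$ and this coordinate. Near $x$ and outside the divisor, their common fixed locus is $w'Tx_{\sigma'}$. By (c), Lemma \ref{loc} and Proposition \ref{zeta}(ii), the value is $1$ if $(w',\sigma')=(w,\sigma)$ and $0$ otherwise. This proves \eqref{chev}.

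The stabilizer $W_\sigma$ permutes the chambers containing $\sigma$ transitively. The mean $o$ of the points $p_\kappa$ ($\kappa\supset\sigma$) is fixed by $W_\sigma$. It lies in each $C(\kappa)$. Indeed, a coroot which is non-negative on one of these chambers either has its reflection in $W_\sigma$, and then vanishes at $o$, or is non-negative on all of them.

For $\tau\in\lk\sigma$ put $e_\tau=\la u_\tau,o\ra+b_\tau$. Rays in $\lk\sigma$ which are $W$-conjugate are $W_\sigma$-conjugate, so $D=\sum e_\tau D_\tau$ is well defined. For rational $0\leq\e\leq1$, the divisor $H_\e=H-(1-\e)D$ has the points $o+\e(p_\kappa-o)$ in place of $p_\kappa$. Hence it is $\sigma$-admissible, with polytope $o+\e(P_\sigma-o)$. By \eqref{chev},
\[
\frac{d}{d\e}\int e^{-H_\e}\cap c(O_{w,\sigma})=-\sum_{\tau\in\lk\sigma}e_\tau\int e^{-H_\e}\cap c(O_{w,\sigma+\tau}).
\]
The facet of the polytope with conormal $u_\tau$ moves outwards with lattice speed $e_\tau$. By induction and continuity, the two sides of \eqref{vol} for $H_\e$ thus have the same derivative.

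It remains to show that the left side vanishes for $\e=0$. The divisor $H_0$ and the divisor of $\conv(Wo)$ have the same coefficients on all $D_\tau$ which meet $\ol{G_\sigma}$. So on $\ol{G_\sigma}$ the class $H_0$ is a pull-back by $\pi\colon\ol G\to\PP(\End V)$, where $V$ is irreducible and has a positive multiple of $o$ as extremal weight. The point $\pi(wx_\sigma)$ is fixed by $T\times T$. By (c) this torus acts without fixed points on the fibre of $\pi|_{O_{w,\sigma}}$ over it. All fibres are isomorphic, so they have Euler characteristic zero, and $\pi_*c(O_{w,\sigma})=0$.
\end{proof}

Now let $H$ be the divisor of the weight polytope of a representation containing the irreducible one of highest weight $\lambda$. For $\mu\in W\lambda$ let $v_\mu$ and $v_\mu^*$ be dual weight vectors of the latter. We regard $\Delta(g)=\la v_\lambda^*,gv_\lambda\ra$ as a section of $\sho(H)$.

\begin{proposition}\label{key}
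Let $\LL$ be a local system on $G_\sigma$ and $x=wx_{\sigma'}$ a zero of $\Delta$. Then $\zeta_{\Delta,x}(\LL_!)=1$ except in the following two cases, in which $\Delta$ does vanish at $x$.
\begin{itemize}
\item[\rm(i)] $w\in W_\lambda$ and $\sigma'=\sigma_1+\tau$, where $\sigma_1\in W\sigma$, $\tau\in\lk\sigma_1$, $\lambda\in P_{\sigma_1}$ and $d=\la u_\tau,\lambda\ra+b_\tau>0$. Then the value is $\det(1-t^d\mathsf A)$, where $\mathsf A$ is the monodromy of $\LL$ along $u_\tau(e^{i\theta})x_{\sigma_1}$.
\item[\rm(ii)] $w\in W_\lambda s_\beta$ with $d_\beta>0$, $\sigma'\in W\sigma$, and $P_{\sigma'}$ contains $\lambda$ or $s_\beta\lambda$. Then the value is $(1-t^{d_\beta})^{\rk\LL}$.
\end{itemize}
\end{proposition}
\begin{proof}
We may assume that $x\in\ol{G_\sigma}$ and that $\sigma$ is antidominant. In the chart at $x$ we then have $\sigma\prec v^{-1}\sigma'\prec\kappa$, and up to a constant $\Delta$ becomes
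\[
\delta=y^{-p_\kappa}\la v_\mu^*,\,u^-yu\,v_{\mu'}\ra,\qquad\mu=v^{-1}w^{-1}\lambda,\quad\mu'=v^{-1}\lambda.
\]
Let $T'\subset T$ be the identity component of $\ker(\mu-\mu')$, acting by conjugation. It fixes $x$ and $\delta$. By Lemma \ref{loc} we may restrict to its fixed locus.

Suppose that $\mu=\mu'$, that is, $w\in W_\lambda$. The fixed locus is $\CC^n(\kappa)$, and there $\delta=y^{\mu-p_\kappa}$. This monomial is non-zero on $Tx_\sigma$ exactly when $\mu\in P_\sigma$. Proposition \ref{zeta}(ii) gives (i).

If $\mu-\mu'$ is non-zero and not parallel to a root, the fixed locus is again $\CC^n(\kappa)$. Now $\delta$ vanishes on it, so the value is $1$.

Finally let $\mu-\mu'\neq0$ be parallel to $\alpha\in R^+$. The two weights have the same length, so $\mu=s_\alpha\mu'$. Equivalently $w\in W_\lambda s_\beta$, where $\beta=\pm v\alpha\in R^+$. The fixed locus is $U_{-\alpha}\times\CC^n(\kappa)\times U_\alpha$. The weights $\mu,\mu'$ are the ends of an $\alpha$-string with $d_\beta$ steps. Let $\mu^+$ be the upper end. The representation theory of $SL_2$ gives
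\[
\delta={\rm const}\cdot y^{\mu^+-p_\kappa}\,\eta^{d_\beta}
\]
with a non-zero constant. Here $\eta$ is the coordinate on $U_\alpha$ if $\mu^+=\mu$, and on $U_{-\alpha}$ if $\mu^+=\mu'$. By Proposition \ref{zeta}(ii), the value is $1$ unless $\mu^+\in P_\sigma$ and $v^{-1}\sigma'=\sigma$, and in that case it is $(1-t^{d_\beta})^{\rk\LL}$. Since $\sigma$ is antidominant, $P_\sigma$ contains $\mu^+$ as soon as it contains one of $\mu,\mu'$. Translating by $v$ gives (ii).
\end{proof}

\section{Monodromy at infinity on reductive groups}

We return to the notation of the introduction. Let $\N=\rho_+(\sho_Gg^{-\gamma})$. This is a regular holonomic module on $X^*$, since $\rho$ is a closed embedding into the set where $\det=\prod_j\det_{V_j}$ is non-zero. Its Fourier transform $\G_\gamma$ is the Gauss-Manin system of Theorem \ref{TH1}. Put $\LL=\CC g^{-\gamma}$ and $S_z=f_z^{-1}(-\omega)\subset G$ for $\omega\gg0$. The next proposition follows by standard methods (compare \cite{GKZ}, \cite{Ka} and \cite{HR}).

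\begin{proposition}\label{GM}
{\rm(i)} $\M_{A,\gamma}$ has a quotient with the same composition factors as $\G_\gamma$. If $\gamma$ is non-resonant, then $\N$ is simple and $\M_{A,\gamma}\simeq\G_\gamma$.

{\rm(ii)} On a dense Zariski open subset of $X$, the groups $H_j(G,S_z;\LL)$ vanish for $j\neq\dim G$, and for $j=\dim G$ they form the local system of solutions of $\G_\gamma$.
\end{proposition}
\begin{proof}
(i) Let $\widehat\M$ be the inverse Fourier transform of $\M_{A,\gamma}$. The section $\delta=g^{-\gamma}dg$ of $\N$ satisfies its equations, which gives a map $\widehat\M\to\N$. Over $\{\det\neq0\}$, Kashiwara's equivalence identifies $\widehat\M$ with a cyclic $\D_G$-module on whose generator the invariant vector fields act by functions. This is a connection of rank at most one. So the map is bijective there.

Both modules are twisted equivariant \cite{Ho}. For left multiplication, the action by vector fields differs from the derivative of the group action by $\pm\gamma$ modulo $M$. Suppose that one of them has a non-zero subquotient supported in $Y\setminus\rho(G)$. On an orbit open in its support, this gives a twisted equivariant connection. By \cite[Theorem 2.6.1 and Proposition 2.6.2]{Ka}, the orbit contains a point fixed under left multiplication by $u(\CC^*)$, where $u$ is the primitive conormal of a facet of $K$. The action on the fibre at that point forces $\la u,\gamma\ra\in\ZZ$. This proves the assertions for non-resonant $\gamma$.

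For any $\gamma$, put $\N_p=\D[\e]\det^{\e-p}\delta$. Then $\N_0/\e\N_0$ is a quotient of $\widehat\M$. By the theory of $b$-functions \cite{Kas}, $\N_p/\N_0$ is holonomic, and $\e$ is invertible on $\N_{p+1}/\N_p$ for $p\gg0$. Passing to the limit gives $\N_p/\e\N_p\simeq\N$ for $p\gg0$. The kernel and cokernel of $\e$ on $\N_p/\N_0$ have the same composition factors. By the snake lemma, so do $\N_0/\e\N_0$ and $\N$.

(ii) Let $\mathcal K$ be the regular holonomic direct image of $\sho g^{-\gamma}$ by $(z,g)\mapsto(z,f_z(g))\in X\times\CC_y$. Then $\G_\gamma$ is the direct image of $\mathcal K\otimes e^y$ on $X$. Over a dense open subset of $X$, the singular points of $\mathcal K$ in $\PP^1_y$ form a finite unramified covering, along which $\mathcal K$ is locally constant. The de Rham functor commutes with the proper projection from $X\times\PP^1$. Along $y=\infty$ it is computed by horizontal sections of moderate growth on the real blow-up \cite[Chapter 8]{Sa}, and these exist exactly in the directions ${\rm Re}\,y>0$. So, up to the shift by $\dim G$, the horizontal sections of $\G_\gamma$ are given by $H^*(G,S_z;\LL^\vee)$. Since $\G_\gamma$ is a module, only one degree occurs. Dualizing gives (ii).
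\end{proof}

The systems are invariant under $z\mapsto\rho(g)z\rho(g')$. So from now on we assume that $f_E=\Delta$.

\begin{proof}[Proof of Theorem \ref{TH1}]
By Proposition \ref{GM}(i) it suffices to treat $\G_\gamma$, for arbitrary $\gamma$. Let $\Phi$ be its monodromy at infinity. We have $\chi(G)=0$ and $\dim G\equiv n$ modulo $2$. Proposition \ref{GM}(ii) and Poincar\'e duality therefore give
\begin{equation}\label{red}
\det(1-t\Phi^{-1})=\zeta_\infty(S_{c+sE};\LL)^{(-1)^{n-1}},
\end{equation}
where first the circle and then $\omega$ are taken large.

We begin by letting $\omega$ tend to infinity. For a facet $Q\not\ni0$ of $P$, let $\nu_Q$ be the linear function equal to $1$ on $Q$. Choose an integer $l>0$ such that all $l\nu_Q$ are integral. Consider the group $\tl G=G\times\CC^*_h$, the representation $\rho\oplus h^{-l}$ and its weight polytope
\[
\tl P=\conv\bigl((WA\times\{0\})\cup\{(0,-l)\}\bigr).
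\]
The function $\Theta$ for $\tl G$ is the pull-back of that for $G$. Take a regular compactification of $\tl G$ whose fan refines both the normal fan of $\tl P$ and the subdivision by the sign of the last coordinate. Then $h$ extends to a morphism to $\PP^1$. Let $Z_s$ be the zero set of the section $f_c+h^{-l}+s\Delta$. The fibres of $h$ on $Z_s\cap\tl G$ are the varieties $S_{c+sE}$, with $\omega=h^{-l}$.

By Bertini's theorem $Z_0$ is transversal to all orbits. Hence so is $Z_s$ for all but finitely many $s$, and restriction to these $Z_s$ commutes with $\psi_h$. Put $\Psi=\psi_h(\LL_!)$. Since $\psi_h$ commutes with proper direct images, we obtain
\begin{equation}\label{orbits}
\zeta_\infty(S_{c+sE};\LL)=\prod_{\tl G_\sigma\subset h^{-1}(0)}\ \prod_j\zeta_\infty(Z_s\cap\tl G_\sigma;H^j\Psi)^{(-1)^j}.
\end{equation}
Let $e=\dim\sigma$. If $h$ has order zero along some boundary divisor containing $\tl G_\sigma$, then $\Psi$ vanishes on $\tl G_\sigma$. Otherwise the components of the Milnor fibre are tori of dimension $e-1$, and the cup product gives $H^j\Psi\simeq H^0\Psi\otimes\bigwedge^j\CC^{e-1}$ on $\tl G_\sigma$. So only rays $\sigma$ contribute to \eqref{orbits}. For a ray with $u_\sigma=(u,m_\sigma)$, $m_\sigma>0$, the restriction of $\Psi$ is a local system of rank $m_\sigma$.

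Next we let $s$ tend to infinity. Apply Lemma \ref{pencil} to each of these orbits. Up to $\doteq$, the right side of \eqref{orbits} is the product of the values in Proposition \ref{key}, raised to the powers $\chi(O_{w,\sigma'}\setminus Z_0)$. In case (ii), by \eqref{chi}, a non-zero exponent requires $\dim\tl P_\sigma=n$. In case (i) it requires $\dim\tl P_{\sigma_1+\tau}=n-1$, and then $d>0$ again gives $\dim\tl P_\sigma=n$.

An $n$-dimensional face $\tl P_\sigma$ with $m_\sigma>0$ contains $(0,-l)$. Otherwise $u=0$, and then $u_\sigma$ is minimal at $(0,-l)$ after all. So these faces are the pyramids with apex $(0,-l)$ over the facets $Q\not\ni0$ of $P$, and $u_\sigma=(-l\nu_Q,1)$. The projection to $M_\RR$ identifies such a face with $\conv(\{0\}\cup Q)$ and its lattice with $M$. The local system $\Psi$ has rank one on $\tl G_\sigma$.

In case (i) we have $\lambda\in Q$, and $\tl P_{\sigma_1+\tau}$ projects to a facet $F_r\cap P$ of $\conv(\{0\}\cup Q)$. As the fan is smooth, $u_\tau\equiv(u^r,0)$ modulo $\ZZ u_{\sigma_1}$. Hence $d=d_r$. The loop defining $\mathsf A$ lifts to a fibre of $h$ as an orbit of $u^r(e^{i\theta})$, so $\mathsf A=e^{-2\pi i\la u^r,\gamma\ra}$. Since $x\in yP$ means $y\geq\nu(x)$, formula \eqref{chi} gives the exponent $(-1)^{n-1}I_w(F_r)$, for each $w\in W_\lambda$.

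In case (ii) the facet $Q$ contains $\lambda$ or $s_\beta\lambda$. The exponent is $(-1)^nI_w(\RR_{\geq0}Q)$, for each $w\in W_\lambda s_\beta$. These cones subdivide $K_\lambda\cup s_\beta K_\lambda$. Thus \eqref{red} becomes
\[
\det(1-t\Phi^{-1})\doteq\prod_{r=1}^k\bigl(1-e^{-2\pi i\la u^r,\gamma\ra}t^{d_r}\bigr)^{\mu_r}\prod_{d_\beta>0}(1-t^{d_\beta})^{\mu_\beta}.
\]

It remains to find the degree. For a ray $\sigma$ we have $\chi(\tl G_\sigma)=0$ by (c). Taking degrees in \eqref{orbits} and using \eqref{chi}, we get
\[
\chi(S_z)=-\sum_{\tl G_\sigma}m_\sigma\,\chi(\tl G_\sigma\setminus Z_0)=(-1)^{n-1}\sum_{Q\not\ni0}\sum_{w\in W}I_w(\RR_{\geq0}Q)=(-1)^{n-1}N_A.
\]
So the degree is $N_A$, and this determines the power of $t-1$.
\end{proof}

The root factors resemble Jantzen's sum formula. The next proof explains why.

\begin{proof}[Proof of Theorem \ref{TH2}]
For a holonomic module $\mathcal K$ on $X^*$, let $r(\mathcal K)$ be the rank of its Fourier transform. It is the dimension of an exact functor, namely the generic fibre of that transform.

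\emph{Reduction to nearby cycles.} We use the algebraic stationary phase argument. Let $y$ be the linear coordinate on $X^*$ which restricts to $\Delta$, so that $y=\partial_s$ and $\partial_y=-s$. Let $V^b\N$ be the Kashiwara-Malgrange filtration along $y=0$, with $\partial_yy-b$ nilpotent on ${\rm gr}^b$. For ${\rm Re}\,b\ll0$ the map $s\colon{\rm gr}^b\to{\rm gr}^{b-1}$ is bijective. Hence the submodules
\[
\bigcup_{p\geq0}s^{-p}V^{b-p}=\CC[s^{-1}]V^b\subset\G_\gamma[s^{-1}]
\]
define a good filtration along $s=\infty$ with the same graded pieces, on which $s\partial_s+b$ is nilpotent. This is the Kashiwara-Malgrange filtration at $s=\infty$. Since $\N$ is regular and monodromic, $\G_\gamma$ is regular \cite{Bry}. Therefore the generalized $\xi$-eigenspace, with its nilpotent operator, is dual to the generic fibre of the Fourier transform of ${\rm gr}^b\N$, where $b\in-a+\ZZ$ and ${\rm Re}\,b\ll0$.

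Let $\Psi_a$ be the unipotent nearby cycles of $\N y^a$, with nilpotent operator $\mathsf N$. Then ${\rm gr}^b\N\simeq\Psi_a$ for $\xi\neq1$. For $\xi=1$ it is $\mathsf N\Psi_a$, because $\N$ is simple. So it suffices to show that for $p\geq1$ the coefficient of $q^p$ in $J_\xi$ is $r(\mathcal J^p/\mathcal J^{p+1})$, where $\mathcal J^p=\ker\mathsf N\cap{\rm im}\,\mathsf N^{p-1}$.

We pass to perverse sheaves on the normalization $Y'$ of $Y$, whose direct image to $X^*$ is exact. As $\lambda$ is regular, $G\cap\{\Delta\neq0\}=B^-B$. Let $j$ be the inclusion of this cell in $Y'$. By non-resonance, the $!$- and $*$-extensions of $g^{-\gamma}$ from $G$ agree. So by Beilinson's construction \cite[Section 4]{BB}, $\Psi_a$ is the cokernel of
\begin{equation}\label{beil}
j_!(g^{-\gamma}\Delta^{a+\e})\longrightarrow j_*(g^{-\gamma}\Delta^{a+\e})
\end{equation}
modulo a high power of $\e$, with $\mathsf N=\e$. Moreover the $\mathcal J^p$ form the Jantzen filtration of $j_!(g^{-\gamma}\Delta^a)$.

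\emph{The orbits which occur.} The variety $Y'$ is a normal reductive monoid \cite[Section 6.2]{BK}. The closure $\ol T$ of $T$ in it is ${\rm Spec}\,\CC[K\cap M]$, with an idempotent $e_F$ for each face $F$ of $K$. Every $B^-\times B$-orbit contains a point $we_F$. Put $\gamma'=\gamma-a\lambda$. An orbit can support a composition factor of \eqref{beil} only if $(t_1/t_2)^{\gamma'}$ is single valued on the connected stabilizer of $we_F$ in $T\times T$. This means
\[
w^{-1}\gamma'-\gamma'\in M,\qquad\gamma'\in M+\Lin_\CC F.
\]
For $a\in\QQ$ our hypotheses force $F=K$. For $a\notin\QQ$ they force $w=1$ and $F\in\F_\xi$.

Put $O_F=B^-e_FB$, and let $\CC^*$ act on $Y'$ by conjugation through a regular dominant cocharacter. A point $u^-te_Fu$ has a limit at $0$ if and only if $u^-te_F$ has one. The latter tends to $te_F$ at $\infty$ and $Y'$ is affine, so this forces $u^-te_F=te_F$. Thus the attracting set meets $O_F$ in $Te_FU$. Similarly the repelling set meets it in $U^-Te_F$. These are affine space bundles over $Te_F$, of the same rank $e$ by transposition, and $\dim O_F=\dim F+2e$.

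\emph{Ranks of standard objects.} The proof of Proposition \ref{GM}(ii) applies to a rank one local system on any orbit $O\neq\{0\}$. Scalars act freely on $O$, so the $*$-extension has $r=(-1)^{\dim O-1}\chi((O/\CC^*)\setminus Z)$, where $Z$ is a generic hyperplane. The $!$-extension has the same composition factors.

Take $\ol G$ adapted to $P$. Let $Q$ be the only facet of $P$ not containing $0$, and $\tau$ its ray. Then $B^-wB/\CC^*\simeq O_{w,\tau}$. For $F\neq\{0\}$ choose $\sigma\supset\tau$ with $P_\sigma=F\cap Q$ and $n-\dim\sigma=\dim F-1$. The equivariant map $O_{1,\sigma}\to O_F/\CC^*$ is injective on $Tx_\sigma$, which is the fixed locus of conjugation by $T$. So its fibres have Euler characteristic $1$. Now \eqref{chi} gives
\begin{equation}\label{ranks}
r=\det(w)\,I_w(K)\ \text{ for }B^-wB,\qquad r=I_1(F)\ \text{ for }O_F.
\end{equation}
The second formula is also true for $F=\{0\}$, since $\Theta(0)=1$.

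\emph{The case $a\in\QQ$.} No composition factor lies in the boundary, so all objects are the direct images of their restrictions to $G$. There the factor $g^{-\gamma}$ does not affect the filtration. By localization, $j_!\Delta^a$ corresponds to a Verma module with regular dominant rational weight and integral Weyl group $W_\xi$. Let $\mathsf M_w$ and $\mathsf L_w$ be the standard and simple objects of $B^-wB$. We use the Kazhdan-Lusztig and Jantzen conjectures, both of which are theorems (\cite[Section 5.3]{BB}, \cite[Chapter 8]{Hu}). They say that the multiplicity of $\mathsf L_v$ in the $p$-th layer is the coefficient of $q^p$ in $q^{\ell(v)}\mathsf P_{1,v}(q^{-2})$ for $v\in W_\xi$, that no other factors occur, and that
\[
[\mathsf L_v]=\sum_{w\in W_\xi}(-1)^{\ell(w)-\ell(v)}\mathsf P_{w_\xi w,w_\xi v}(1)\,[\mathsf M_w].
\]
Together with \eqref{ranks} this gives \eqref{J1}.

\emph{The case $a\notin\QQ$.} Apply hyperbolic localization for the above $\CC^*$-action. By Braden's theorem \cite{Bra}, it can be computed by $*$-restriction and $!$-direct image on the attracting set, or dually on the repelling set. Since $\dim O_F=\dim F+2e$, it takes the perverse $!$- and $*$-extensions from $O_F$ to those from $Te_F$. It is therefore exact on the category generated by our composition factors. It also preserves the canonical maps from $!$- to $*$-extensions. So it takes the simple object of $O_F$ to that of $Te_F$, and \eqref{beil} to its analogue on $\ol T$. All multiplicities can thus be computed on $\ol T$.

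Near the orbit of a face in $\F_\xi$, the local system $t^{-\gamma'}$ is trivial in the transversal directions. Moreover $t^\lambda$ vanishes on all boundary divisors there, by non-resonance. So we may use constant coefficients, and the Jantzen filtration is the shifted weight filtration \cite[Section 5.1]{BB}. By Reichelt-Walther \cite[Theorem 3.17]{RW} and duality, the multiplicity of the simple object of $F$ in the $p$-th layer is the coefficient of $q^p$ in $q^{\dim K/F}\mathsf g_{K/F}(q^{-2})$. By the formula for toric intersection cohomology stalks \cite{Fi}, the class of this simple object contains the standard object of $F'\in\F_\xi$ with coefficient $(-1)^{\dim F/F'}\mathsf g_{(F/F')^\vee}(1)$. Together with \eqref{ranks} this gives \eqref{J2}.
\end{proof}

\begin{example}
Let $G=SL_2\times\CC^*$ and $A=\{(0,1),(p,1)\}$ with $p$ odd. Take $\lambda=(p,1)$ and the parameter $(0,\gamma)$. Here $\Theta(x,y)=1-\max(x,0)$ and $\nu=y$. We find $N_A=2p^3-4p^2+4p$ and
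\[
\Lambda(t)=\bigl(t^{2p}-e^{2\pi ip\gamma}\bigr)\Bigl(\frac{t^p-1}{t-1}\Bigr)^{2p(p-1)}.
\]
For $p=1$ the solutions are $z_1^\gamma\phi(4\det z_2/z_1^2)$, where $\phi$ solves the Gauss equation with parameters $(-\frac\gamma2,\frac{1-\gamma}2;2)$. Its exponents at infinity give the eigenvalues $\pm e^{\pi i\gamma}$, in agreement with $\Lambda$.
\end{example}

\begin{example}
Let $G=SO_3$ act on $\CC^3$, so that $M=\ZZ\alpha$ and $A=\{\alpha\}$. This confluent system is satisfied by the Fisher integral $\int_{SO_3(\RR)}e^{{\rm tr}(zg)}dg$. We have $\Theta(x\alpha)=1-2\max(x,0)$, $I_1(K)=6$ and $I_{s_\alpha}(K)=-2$. Hence $N_A=4$ and $\Lambda(t)=(t^2-1)^2$. The eigenvalue $-1$ comes entirely from the root factor.

Here is an independent check. In quaternions $f_z$ is a quadratic form in four variables, and the solutions are the integrals $\int e^y\prod_i(y-y_i)^{-1/2}dy$, where the $y_i$ are its eigenvalues. Along $L$ two of them stay bounded, and two grow like $\pm\sqrt s$. So the monodromy is the unreduced Burau matrix, at $-1$, of the half twist of four strands times the inverse half twist of the inner two. These braids commute. The first has eigenvalues $1,1,-1,-1$, and the second is unipotent.
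\end{example}

\end{document}
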